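\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\CK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title[Sharp lower bounds on the inradius]{Sharp lower bounds on the inradius for prescribed diameter and circumradius in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We determine the smallest inradius of a convex body of given diameter and circumradius over all $n$-dimensional Minkowski spaces. This is the optimal tightening of Bohnenblust's inequality by the inradius, and it describes the union of all $(r,D,R)$-diagrams. We extend the inequality of Brandenberg, Gonz\'alez Merino, and Runge for the $3$-dimensional cross-polytope to higher dimensions, and obtain the whole diagram of the $1$-norm for all large $n$ for which a Hadamard matrix of order $4\lfloor n/4\rfloor$ exists. We also give a complete system of inequalities for Euclidean $n$-space, previously known for $n\le3$. There, isosceles simplices minimize the inradius. In every dimension $n\ge3$ we construct norms for which they do not.

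\section{Introduction}

Let $n\ge2$, let $\M^n$ be an $n$-dimensional \emph{Minkowski space} with unit ball $\B$, and let $\CK^n$ be the family of its compact convex subsets with at least two points. We write $\E^n$ for Euclidean space and $\ell_1^n$ for $\R^n$ with the $1$-norm, whose unit ball is the cross-polytope. The \emph{inradius} $r=r(K)$, \emph{diameter} $D=D(K)$, and \emph{circumradius} $R=R(K)$ of $K\in\CK^n$ always satisfy
\begin{equation}\label{eq:basic}
D\le 2R,\qquad r+R\le D,\qquad r\ge0 .
\end{equation}
The set of all points $(r/R,D/2R)$ is the \emph{$(r,D,R)$-diagram} of $\M^n$. A system of valid inequalities is \emph{complete} if every solution $(r,D,R)$ with $R>0$ belongs to some $K\in\CK^n$.

Two further parts of the boundary of the diagram depend on the norm. One is given by the \emph{Jung constant} $j(\M^n)=\max R/D$, which is at most $n/(n+1)$ by Bohnenblust's inequality \cite{Boh}. The other consists of the \emph{left-most points}, which correspond to
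\[
r_D:=\min\{r(K): R(K)=1,\ D(K)=D\}.
\]
Brandenberg, Gonz\'alez Merino, and Runge \cite{BGR} showed that $r_D$ is non-increasing and attained by a simplex or a subdimensional set. In the plane it is attained by a segment or an isosceles triangle, where a simplex is \emph{isosceles} if at most one of its edges is shorter than its diameter. They also computed $r_D$ for $\ell_1^3$: by \cite[Theorem 1.2]{BGR}, the inequality $R-r\le D/2$ completes \eqref{eq:basic} in that space, and so tightens Bohnenblust's inequality there.

Our first result is the best possible tightening that holds for every norm, in every dimension.

\begin{theorem}\label{thm:union}
Let $\M^n$ be a Minkowski space and $K\in\CK^n$ with $(n-1)D<nR$. Then
\begin{equation}\label{eq:union}
r\ \ge\ \frac{D\,\bigl(nR-(n-1)D\bigr)}{(n^2-1)R-(n^2-n-1)D}.
\end{equation}
Conversely, every triple with $R>0$ that satisfies \eqref{eq:basic}, and also \eqref{eq:union} if $(n-1)D<nR$, belongs to a convex body in some $n$-dimensional Minkowski space.
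\end{theorem}

Bohnenblust's inequality follows from \eqref{eq:union} and $r+R\le D$. For $n=2$ the bound reads $r\ge D(2R-D)/(3R-D)$. The union of the diagrams of all planar, not necessarily symmetric, gauges was found in \cite{BG}. It is also shown there that no single Minkowski plane yields the union over all Minkowski planes. Theorem~\ref{thm:union} describes that union and its analogue for each $n$.

Next we turn to cross-polytopes. Call $N$ a \emph{Hadamard order} if there is an $N\times N$ matrix with entries $\pm1$ and orthogonal rows. Dol'nikov \cite{Dol} proved that $j(\ell_1^n)=n/(n+1)$ if and only if $n+1$ is a Hadamard order. Hence any description of the diagram of $\ell_1^n$ has to involve these orders.

\begin{theorem}\label{thm:cross}
There is a constant $k_0$ such that the following holds in $\ell_1^n$, $n\ge3$.
\begin{enumerate}[i)]
\item If $n$ is odd and $K\in\CK^n$ satisfies $(n-2)D<(n-1)R$, then
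\begin{equation}\label{eq:linear}
R-r\le\frac{n-1}{n+1}\,D .
\end{equation}
If $n+1$ is a Hadamard order, equality is attained for every ratio $D/R\in[\frac{n+1}{n},\frac{n+1}{n-1}]$.
\item Let $k:=\lfloor n/4\rfloor\ge k_0$. If $K\in\CK^n$ satisfies $(4k-1)D<4kR$, then $n=4k+3$, $n+1$ is a Hadamard order, and \eqref{eq:linear} holds.
\item Suppose in addition that $4k$ is a Hadamard order. Then a solution of \eqref{eq:basic} with $R>0$ belongs to some $K\in\CK^n$ if and only if $4kR\le(4k-1)D$, or $n+1$ is a Hadamard order and \eqref{eq:linear} holds.
\end{enumerate}
\end{theorem}

For $n=3$, part i) is the inequality of \cite{BGR}, as the case $D=2R$ is trivial. If both $4k$ and $4k+4$ are Hadamard orders, part iii) shows that $r_D$ jumps to $0$ at $D=4k/(4k-1)$ in $\ell_1^{4k+3}$. We have not computed $k_0$, and we do not know whether $k_0=1$ is admissible. Proposition~\ref{prop:section} gives a second extension of the result for $\ell_1^3$, valid for all $n\ge3$ and free of Hadamard matrices.

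Upper bounds for $j(\ell_1^n)$ and their sharpness are the subject of the recent preprint \cite{Li}. It also recalls the classical parity argument for even $n$, which we adapt for part i). For $n\not\equiv3\pmod 4$, part ii) is just such an upper bound, and we claim no priority for it. Our concern is the case $n=4k+3$, in which the inradius enters.

In Euclidean space a complete system was known for $n=2$ \cite{San} and $n=3$ \cite{BGR3}. For general $n$, Dekster \cite{Dek} proved
\[
r\ \ge\ \omega:=\sqrt{R^2-\tfrac{n-1}{2n}D^2}
\]
whenever the radicand is positive, and asked for the optimal bound. The case $n\ge4$ is mentioned as open in \cite{BGR,GMR}. We settle it.

\begin{theorem}\label{thm:euclid}
In $\E^n$, every $K\in\CK^n$ with $(n-1)D^2<2nR^2$ satisfies
\begin{equation}\label{eq:euclid}
r\ \ge\ \frac{D^2\,\omega}{2(n-1)R(R+\omega)-(n-2)D^2},
\end{equation}
and isosceles simplices attain equality. Together with \eqref{eq:basic} and Jung's inequality $2(n+1)R^2\le nD^2$, this is a complete system.
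\end{theorem}

Thus isosceles simplices are extremal in all Euclidean spaces and all Minkowski planes. They are also extremal in $\ell_1^3$, and \cite{BGR} names the corresponding inequality after them. Our last result shows that the planar theorem of \cite{BGR} extends to no higher dimension.

\begin{theorem}\label{thm:noniso}
Let $n\ge3$ and $\frac{n+1}{n}<D<\frac{n+2}{n}$. There is a space $\M^n$ with $r_D>0$ in which every simplex of circumradius $1$, diameter $D$, and inradius $r_D$ has at least $(n+1)/3$ edges shorter than $D$. In particular, no such simplex is isosceles.
\end{theorem}

Section~\ref{sec:prelim} attaches a stochastic matrix to the points at which a body touches its circumball. In Section~\ref{sec:union} we estimate the inverse of this matrix and prove Theorem~\ref{thm:union}. Sections~\ref{sec:cross}, \ref{sec:euclid}, and \ref{sec:noniso} contain the proofs of the other three theorems, in the order stated.

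\section{Preliminaries}\label{sec:prelim}

We write $[m]:=\{1,\dots,m\}$, $u^i$ for the canonical unit vectors, and $\one$ for the all-ones vector. The dual norm is $\|\cdot\|_*$, and its unit ball is $\B^\circ$. After scaling and translating we usually assume $K\subset\B$ and $R(K)=1$. This position is characterized in \cite[Theorem 2.3]{BK}; see also \cite[Section 2]{BGR}.

\begin{proposition}\label{prop:opt}
Let $K\in\CK^n$ with $K\subset\B$. Then $R(K)=1$ if and only if, for some $2\le m\le n+1$, there are $p^1,\dots,p^m\in K$, affinely independent $a^1,\dots,a^m\in\B^\circ$, and $\lambda_1,\dots,\lambda_m>0$ with
\[
\ip{a^i}{p^i}=1\quad(i\in[m]),\qquad \sum_i\lambda_i=1,\qquad\sum_i\lambda_ia^i=0 .
\]
The $a^i$ can be chosen as extreme points of $\B^\circ$.
\end{proposition}

We call such data a \emph{touching system} of $K$. As $p^i$ maximizes $a^i$ over $K$, it can be chosen extreme in $K$. As in \cite{BG,BGR}, we bound $r(K)$ from below by the inradius of $S:=\conv\{p^1,\dots,p^m\}$.

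Put $c:=D-1$, where $D=D(K)$. Then $\ip{a^i}{p^j}+c\ge0$ for all $i,j$, and $\sum_i\lambda_i(\ip{a^i}{p^j}+c)=c$. The $j$-th term of this sum is $\lambda_jD$, so $c>0$. Define
\begin{equation}\label{eq:P}
t:=\frac Dc,\qquad P_{ij}:=\frac{\lambda_i}{c}\bigl(\ip{a^i}{p^j}+c\bigr),\qquad \delta_j:=1-t\lambda_j .
\end{equation}
The matrix $P$ is non-negative, its columns sum to $1$, and $P_{jj}=1-\delta_j$. Hence
\begin{equation}\label{eq:eps}
\delta_j=\sum_{i\ne j}P_{ij}\ge0,\qquad \eps:=\sum_j\delta_j=m-t\ge0 .
\end{equation}
This notation is used with every touching system below.

We also need two standard facts.

\begin{lemma}\label{lem:bary}
If $S$ is an $n$-simplex with barycentric coordinates $\beta_1,\dots,\beta_{n+1}$, then $1/r(S)=\sum_j\|\nabla\beta_j\|_*$.
\end{lemma}

\begin{proof}
We have $x+\rho\B\subset S$ if and only if $\beta_j(x)\ge\rho\|\nabla\beta_j\|_*$ for all $j$. The vector $(\beta_j(x))_j$ ranges over all vectors with sum $1$.
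\end{proof}

\begin{lemma}\label{lem:fill}
Let $R(K)=1$ and $D(K)=D$. Then every triple $(r,D,1)$ with $r(K)\le r\le D-1$ is attained in the same space. If $K$ is subdimensional, so is every triple $(r,D',1)$ with $D\le D'\le2$ and $0\le r\le D'-1$ attained.
\end{lemma}

\begin{proof}
Let $K\subset\B$. The body $K':=\conv(K\cup(D-1)\B)$ has circumradius $1$, diameter $D$, and inradius at least $D-1$. The bodies $(1-s)K+sK'$, $s\in[0,1]$, lie between $K$ and $K'$, and their inradius is continuous in $s$. This gives the first claim. If $K$ is subdimensional, interpolate in the same way between $K$ and a segment in its affine hull. This gives subdimensional sets of every ratio $D'\in[D,2]$, to which the first claim applies.
\end{proof}

\section{A complete system for the union of all diagrams}\label{sec:union}

The next lemma expresses the inradius of $S$ through the inverse of $P$.

\begin{lemma}\label{lem:inverse}
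Consider a touching system with $m=n+1$ and $\delta_i+\delta_j<1$ for all $i\ne j$. Then $P$ is invertible and $S$ is an $n$-simplex. With $Q:=P^{-1}$ and $y_k:=\sum_j|Q_{jk}|$ we have
\begin{gather}
\frac{D}{r(S)}=\sum_j\Bigl\|\sum_kQ_{jk}(1-\delta_k)a^k\Bigr\|_*\le\sum_k(1-\delta_k)y_k,\label{eq:inr}\\
(1-\delta_k)y_k\le1+\delta_k\max_{i\ne k}y_i\qquad(k\in[n+1]).\label{eq:y}
\end{gather}
\end{lemma}

\begin{proof}
Invertibility is an instance of Brauer's criterion, whose argument we recall. Let $v^\top P=0$, and number the indices so that $|v_1|\ge|v_2|\ge\dotsb$. By \eqref{eq:eps}, $(1-\delta_k)|v_k|\le\delta_k\max_{i\ne k}|v_i|$. Thus $|v_k|\le\delta_k(|v_1|+|v_2|)$ for $k=1,2$. Adding the two inequalities gives $v=0$.

The affine map $\varphi(x):=\bigl(\lambda_k(\ip{a^k}{x}+c)/c\bigr)_k$ sends $p^j$ to the $j$-th column of $P$. So the $p^j$ are affinely independent, and $Q\varphi(x)$ is the vector of barycentric coordinates of $x$. Since $\lambda_k/c=(1-\delta_k)/D$, Lemma~\ref{lem:bary} gives the equality in \eqref{eq:inr}. The inequality follows from $\|a^k\|_*\le1$.

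Finally, $QP=I$ says that $(1-\delta_k)Qu^k=u^k-\sum_{i\ne k}P_{ik}Qu^i$. Taking $1$-norms gives \eqref{eq:y}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $R=1$. The hypothesis means $t>n$, and since $t-n=(n-(n-1)D)/(D-1)$, inequality \eqref{eq:union} is equivalent to
\begin{equation}\label{eq:union2}
\frac Dr\le n+\frac1{t-n}.
\end{equation}
By \eqref{eq:eps}, a touching system of $K$ has $m=n+1$ and $\eps=n+1-t<1$. So Lemma~\ref{lem:inverse} applies. Number the indices so that $y_1\ge y_2\ge\dotsb$, and put $\sigma:=y_1+y_2$. By \eqref{eq:y},
\[
y_1\le1+\delta_1\sigma,\qquad y_2\le1+\delta_2\sigma\le1+(\eps-\delta_1)\sigma .
\]
Adding these gives $\sigma\le2/(1-\eps)$. Now \eqref{eq:inr} and \eqref{eq:y} yield
\begin{align*}
\frac D{r(K)}\le\frac D{r(S)}&\le n+1+\delta_1y_2+(\eps-\delta_1)y_1\\
&\le n+1+\eps+2\delta_1(\eps-\delta_1)\sigma
\le n+1+\eps+\frac{\eps^2}{1-\eps}=n+\frac1{1-\eps}.
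\end{align*}
This is \eqref{eq:union2}.

For the converse, fix $\eps\in[0,1]$ and put
\begin{gather*}
t:=n+1-\eps,\qquad c:=\frac1{t-1},\qquad D:=1+c,\qquad\gamma:=\frac{\eps D}{2-\eps},\\
\lambda:=\frac1t\Bigl(1-\frac\eps2,\,1-\frac\eps2,\,1,\dots,1\Bigr)\in\R^{n+1}.
\end{gather*}
Let $\M^n$ be the hyperplane $\ip{\lambda}{x}=0$ with the maximum norm. It contains the points
\[
p^1:=Du^1+\gamma u^2-c\one,\qquad p^2:=Du^2+\gamma u^1-c\one,\qquad p^j:=Du^j-c\one\quad(j\ge3).
\]
Their coordinates lie in $[-c,1]\subset[-1,1]$. With the coordinate functionals as the $a^i$ they form a touching system of their convex hull $S$. Hence $R(S)=1$, and $D(S)=\|p^3-p^1\|=D$.

If $\eps=1$, then $p^1=p^2$, and $S$ is subdimensional with $D=n/(n-1)$. If $\eps<1$, then $Q$ is the direct sum of
\[
\frac1{1-\eps}\begin{pmatrix}1-\eps/2&-\eps/2\\-\eps/2&1-\eps/2\end{pmatrix}
\]
and an identity matrix. Evaluate the $j$-th functional in \eqref{eq:inr} at $\pm(u^1-u^2)$ for $j\le2$, and at $p^j$ for $j\ge3$. This shows that \eqref{eq:inr} is an equality. So $D/r(S)=(2-\eps)/(1-\eps)+n-1$, which is equality in \eqref{eq:union2}.

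Now let $(r,D,1)$ be a triple as in the theorem. If $D\ge n/(n-1)$, apply Lemma~\ref{lem:fill} to the example with $\eps=1$. Otherwise $0<r\le D-1$, so $t\le D/r$, and \eqref{eq:union2} gives $t\le n+1$. Apply Lemma~\ref{lem:fill} to the example with $\eps=n+1-t$.
\end{proof}

For equal weights the same lemma gives the linear inequality.

\begin{corollary}\label{cor:uniform}
If $K$ has a touching system with $m=n+1$ and $\lambda_1=\dots=\lambda_{n+1}$, then \eqref{eq:linear} holds.
\end{corollary}

\begin{proof}
All $\delta_k$ equal $\delta:=1-t/(n+1)$, and $c(1-2\delta)=1-\frac{n-1}{n+1}D$. So we may assume $\delta<1/2$. Applying \eqref{eq:y} to the largest $y_k$ gives $y_k\le1/(1-2\delta)$ for all $k$. By \eqref{eq:inr}, $D/r(S)\le t/(1-2\delta)$, that is, $r(S)\ge c(1-2\delta)$.
\end{proof}

\section{Complete systems for cross-polytopes}\label{sec:cross}

In $\ell_1^n$ the $a^i$ can be taken in $\{\pm1\}^n$, and then $a^i_lp^i_l=|p^i_l|$ for every coordinate $l$. In view of Corollary~\ref{cor:uniform}, our task is to show that the weights are equal. For part ii) of Theorem~\ref{thm:cross} we prove the following rigidity statement.

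\begin{proposition}\label{prop:rigid}
Let $k$ be sufficiently large and $N:=4k+4$. Consider a touching system with $a^i\in\{\pm1\}^{N-1}$ of a body in $\ell_1^{N-1}$ with $R=1$ and $D<4k/(4k-1)$. Then $m=N$, the matrix $H$ with rows $h^i:=(1,a^i)$ is a Hadamard matrix, and all $\lambda_i$ equal $1/N$.
\end{proposition}

Until this is proved we keep its hypotheses, and all implied constants are absolute. The columns of $H$ are numbered $0,\dots,N-1$. By \eqref{eq:eps},
\[
N-4<t\le m\le N,\qquad \eps<4,\qquad\lambda_i\le1/t,\qquad Nc=1+O(1/N).
\]
Let $G$ be the symmetric matrix with $G_{ij}:=\ip{h^i}{h^j}$ for $i\ne j$ and $G_{ii}:=0$. Its entries are even integers. From $\sum_j\lambda_jh^j=u^0$ we get
\begin{equation}\label{eq:row}
N\lambda_i+\sum_jG_{ij}\lambda_j=1 .
\end{equation}
Finally, put $d_{ij}:=\|p^i-p^j\|_1$ and $z:=\sum_i\lambda_ip^i$.

Part c) of the next lemma uses the count behind the classical proof that Hadamard orders above $2$ are divisible by $4$.

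\begin{lemma}\label{lem:est}
There are $L,f_1,\dots,f_m\ge0$ with $\sum_i\lambda_if_i=2L=O(N^{-2})$ such that:
\begin{enumerate}[a)]
\item $\sum_{j\ne i}\lambda_j(D-d_{ij})\le c\delta_i$ and $|p^i_l|\le|z_l|+c+c\delta_i$ for all $i,l$.
\item $\ip{h^i}{h^j}=(D-d_{ij})/c+O(1+Nf_i+Nf_j)$ for all $i,j$.
\item If $i,j,j'$ are distinct and $G_{ij}+G_{ij'}+G_{jj'}<0$, then $f_i+f_j+f_{j'}>2(k-2)L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
w_l:=\sum_i\lambda_i|p^i_l|,\qquad e^i_l:=a^i_l(p^i_l-z_l)-w_l,\qquad L_l:=\sum_i\lambda_i(e^i_l)^+,
\]
and put $L:=\sum_lL_l$ and $f_i:=\sum_l|e^i_l|$. Then $\sum_lw_l=1$. For fixed $l$, each of the two classes $\{i:a^i_l=\pm1\}$ has weight $1/2$, and $\sum\lambda_ie^i_l$ vanishes on each class. In particular $\sum_i\lambda_if_i=2L$. Moreover,
\begin{equation}\label{eq:coord}
|p^i_l-p^j_l|=\begin{cases}2w_l+e^i_l+e^j_l&\text{if }a^i_l\ne a^j_l,\\ |e^i_l-e^j_l|&\text{if }a^i_l=a^j_l.\end{cases}
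\end{equation}
Jensen's inequality on the class of $i$ therefore gives
\begin{equation}\label{eq:jensen}
\sum_j\lambda_j|p^i_l-p^j_l|\ge w_l+(e^i_l)^+ .
\end{equation}
Summing over $l$ and using $c-\lambda_iD=c\delta_i$, we obtain
\begin{equation}\label{eq:slack}
\sum_{j\ne i}\lambda_j(D-d_{ij})+\sum_l(e^i_l)^+\le c\delta_i .
\end{equation}
Hence $L\le c\eps/t=O(N^{-2})$.

Next fix a coordinate $l'$. Choose $i$ and $j$ independently according to $\lambda$, conditioned on $a^i_{l'}=1$ and $a^j_{l'}=-1$. The mean of $|p^i_{l'}-p^j_{l'}|$ is $2w_{l'}$. For $l\ne l'$, let $F_1,F_2$ be the distribution functions of $p^i_l$ and $p^j_l$, and let $F:=(F_1+F_2)/2$. The mean of $|p^i_l-p^j_l|$ is
\[
\int(F_1+F_2-2F_1F_2)\ \ge\ \int2F(1-F).
\]
The right-hand side is the mean for two independent unconditioned indices, which is at least $w_l+L_l$ by \eqref{eq:jensen}. Thus $D\ge1+w_{l'}+L-L_{l'}$, that is,
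\begin{equation}\label{eq:w}
w_{l'}\le c-L+L_{l'}\le c .
\end{equation}
Since $|p^i_l|=a^i_lz_l+w_l+e^i_l$, part a) follows from \eqref{eq:slack} and \eqref{eq:w}.

By \eqref{eq:w}, $\sum_l|c-w_l|=(N-1)c-1=O(c)$. The vectors $a^i,a^j$ differ in $(N-\ip{h^i}{h^j})/2$ places. So \eqref{eq:coord} gives $d_{ij}=c(N-\ip{h^i}{h^j})+O(c+f_i+f_j)$. As $D=tc=Nc+O(c)$, this proves b).

For c), let $J$ be the set of coordinates in which $a^i,a^j,a^{j'}$ all agree. Then $G_{ij}+G_{ij'}+G_{jj'}=4(|J|+1)-N$, so $|J|\le k-1$. Enlarging $J$ to $k-1$ elements and using \eqref{eq:w} gives $\sum_{l\in J}w_l\le(k-1)c-(k-2)L$. In each coordinate outside $J$, two of the three pairs have different signs. Hence, by \eqref{eq:coord},
\[
3+3c\ge d_{ij}+d_{ij'}+d_{jj'}\ge4-4(k-1)c+4(k-2)L-2(f_i+f_j+f_{j'}).
\]
Since $(4k-1)c<1$, part c) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $Z$ be the set of all $i$ with $\delta_i>1/2$ or $f_i>\frac23(k-2)L$. Fewer than $8$ indices have $\delta_i>1/2$, and all others have $\lambda_i\ge1/(2t)$. The indices with $f_i>\frac23(k-2)L$ have total weight at most $3/(k-2)$; there are none if $L=0$. Hence $|Z|=O(1)$. For $i\notin Z$ we have $f_i=O(1/N)$, and for every $j$ we have $\lambda_jf_j=O(N^{-2})$.

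\emph{Step 1: $G_{ij}\ge0$ for all $i,j\notin Z$.}
By b), $\lambda_{j'}G_{ij'}\ge-O(1/N)$ for all $i\notin Z$ and all $j'$. Suppose that $i,j\notin Z$ and $G_{ij}<0$, so that $G_{ij}\le-2$. By c), $G_{ij'}+G_{jj'}\ge2$ for all $j'\notin Z\cup\{i,j\}$. Adding \eqref{eq:row} for $i$ and $j$ gives
\[
2\ge N(\lambda_i+\lambda_j)+2-O(1/N)\ge3-O(1/N),
\]
which is impossible for large $N$.

\emph{Step 2: $m=N$, and $G$ is small.}
Put $\mu:=\sum_{i\notin Z}\lambda_i$ and $m':=m-|Z|$. By a), $\sum_j\lambda_j(D-d_{ij})\le c$ for all $i$. With b) this gives
\[
\sum_{i,j\in Z}\lambda_i\lambda_j\ip{h^i}{h^j}\le1-\mu+O(N^{-2}).
\]
Therefore
\[
\sum_{i,j\notin Z}\lambda_i\lambda_jG_{ij}+N\sum_{i\notin Z}\lambda_i^2=\Bigl\|u^0-\sum_{i\in Z}\lambda_ih^i\Bigr\|_2^2\le\mu+O(N^{-2}).
\]
By Cauchy--Schwarz, $N\sum_{i\notin Z}\lambda_i^2-\mu\ge\frac{\mu}{m'}(N\mu-m')$. Here $\frac1{2N}\le\frac\mu{m'}\le\frac1t$, and
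\[
N\mu-m'=N-m+\sum_{i\in Z}(1-N\lambda_i)=N-m+\sum_{i\in Z}\delta_i-O(1/N).
\]
We conclude that
\[
\sum_{i,j\notin Z}\lambda_i\lambda_jG_{ij}+\frac1{2N}\Bigl(N-m+\sum_{i\in Z}\delta_i\Bigr)=O(N^{-2}).
\]
All terms are non-negative. Hence $m=N$, $\sum_{i,j\notin Z}G_{ij}=O(1)$, and $\delta_i=O(1/N)$ for $i\in Z$.

Consequently $\lambda_i\ge1/(2N)$ and $f_i=O(1/N)$ for all $i$. For $i\in Z$ and $j\ne i$, part a) gives $0\le(D-d_{ij})/c\le\delta_i/\lambda_j=O(1)$, so $G_{ij}=O(1)$ by b). Thus all entries of $G$ are bounded, and its rows and columns outside $Z$ have bounded $1$-norm. Using \eqref{eq:row} for $i\notin Z$, we see that for all $i$,
\[
\delta_i=O(1/N),\qquad\lambda_i=1/N+O(N^{-2}).
\]

\emph{Step 3: bounds on the inverse of $H$.}
We have $HH^\top=NI+G$, and $G$ has Frobenius norm $O(\sqrt N)$. So $H$ is invertible, and both $H$ and $V:=NH^{-1}$ have Euclidean operator norm $O(\sqrt N)$. Also
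\begin{equation}\label{eq:V}
N(H^\top-V)=VG .
\end{equation}
The rows of $V$ and the columns of $G$ have Euclidean norm $O(\sqrt N)$, so \eqref{eq:V} shows $V_{li}=O(1)$ for all $l,i$. Using \eqref{eq:V} again, we get
\begin{equation}\label{eq:close}
V_{li}=H_{il}+O(1/N)
\end{equation}
for all $l$ and all $i\notin Z$.

Put $\hat p^i:=(c,p^i)$. By \eqref{eq:P}, the $j$-th entry of $H\hat p^i$ is $cP_{ji}/\lambda_j$. So $H\hat p^i-Du^i$ has $1$-norm at most $2Nc\delta_i=O(1/N)$. Applying $V$ gives
\[
N\hat p^i_l=V_{li}+O(1/N).
\]
Average this with the weights $\lambda_i$, and use $\sum_i|\lambda_i-1/N|=O(1/N)$ and $V\one=Nu^0$. The result is $Nz_l=O(1/N)$ for $l\ge1$. Since $H_{il}\hat p^i_l=|\hat p^i_l|$, part a) now yields, for all $i$ and $l$,
\begin{equation}\label{eq:sign}
-O(1/N)\le H_{il}V_{li}\le1+O(1/N).
\end{equation}

\emph{Step 4: \eqref{eq:close} also holds for $i\in Z$.}
Fix $l$, and put $v_i:=V_{li}$ and $g_i:=H_{il}$. By \eqref{eq:V}, $N(g-v)=Gv$. As $G$ is symmetric, the mixed terms cancel in
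\[
N\sum_{i\in Z}v_i(g_i-v_i)-N\sum_{i\notin Z}v_i(g_i-v_i)=\sum_{i,j\in Z}G_{ij}v_iv_j-\sum_{i,j\notin Z}G_{ij}v_iv_j=O(1).
\]
Further, $\ip gv=N=\ip gg$. Together with \eqref{eq:close} outside $Z$ this gives
\[
\sum_{i\notin Z}v_i(g_i-v_i)=\sum_{i\notin Z}g_i(g_i-v_i)-\sum_{i\notin Z}(g_i-v_i)^2=-\sum_{i\in Z}g_i(g_i-v_i)+O(1/N).
\]
Combining the two displays, we find $\sum_{i\in Z}(1-v_i^2)=O(1/N)$. By \eqref{eq:sign} each summand is at least $-O(1/N)$, so $v_i^2=1+O(1/N)$. The lower bound in \eqref{eq:sign} then forces $v_i=g_i+O(1/N)$.

\emph{Step 5: conclusion.}
By Step 4, the columns of $H^\top-V$ have Euclidean norm $O(N^{-1/2})$. So the columns of $G=H(H^\top-V)$ have bounded Euclidean norm, and, being integral, bounded $1$-norm. With Step 2 we obtain $\sum_{i,j}|G_{ij}|=O(1)$. Therefore the integer matrix $H^\top H-NI=\frac1NVGH$ has entries $O(1/N)$, and it vanishes for large $N$. Thus $G=0$, and $\lambda_i=1/N$ by \eqref{eq:row}.
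\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Let $R=1$, and take a touching system with $a^i\in\{\pm1\}^n$.

i) The hypothesis means $t>n-1$, so $m\in\{n,n+1\}$. The entries of $b:=\sum_ia^i=\sum_i\delta_ia^i$ have the parity of $m$ and absolute value at most $\eps=m-t$. For $m=n$ they would be odd and smaller than $1$ in absolute value. So $m=n+1$, and the entries are even and smaller than $2$ in absolute value. Hence $b=0$. As the $a^i$ are affinely independent, all $\lambda_i$ are equal, and Corollary~\ref{cor:uniform} applies.

For equality, let $(1,a^i)$, $i\in[n+1]$, be the rows of a Hadamard matrix, and let $\rho\in[0,1/n]$. Put $w_1:=\rho$ and $w_l:=(1-\rho)/(n-1)\ge\rho$ for $l\ge2$. Let $S$ be the convex hull of the points $p^i:=(w_la^i_l)_l$. Then $R(S)=1$ by Proposition~\ref{prop:opt}. Any two $a^i$ differ in $(n+1)/2$ coordinates, and some two agree in the first one. So $D(S)=\frac{n+1}{n-1}(1-\rho)$. The mean of the $p^i$ with $a^i_l=\pm1$ is $\pm w_lu^l$, and $|x_1|\le\rho$ on $S$. Hence $r(S)=\rho=1-\frac{n-1}{n+1}D(S)$.

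ii) If $n<4k+3$, append zeros to the points of $K$, and append copies of its first coordinate to each $a^i$. This gives a touching system in $\ell_1^{4k+3}$ whose matrix $H$ has two equal columns, contradicting Proposition~\ref{prop:rigid}. So $n=4k+3$, and the claim follows from that proposition and Corollary~\ref{cor:uniform}.

iii) Necessity is ii). The example of i) in $\ell_1^{4k-1}$ with $\rho=1/(4k-1)$ is a subdimensional subset of $\ell_1^n$ with $R=1$ and $D=4k/(4k-1)$. By Lemma~\ref{lem:fill}, all solutions of \eqref{eq:basic} with $4kR\le(4k-1)D$ are attained. Finally, let $n+1$ be a Hadamard order. Then \eqref{eq:basic} and \eqref{eq:linear} imply $D/R\ge(n+1)/n$, and we apply Lemma~\ref{lem:fill} to the examples of i) in $\ell_1^n$.
\end{proof}

\section{A complete system for Euclidean space}\label{sec:euclid}

We describe a simplex with vertices $p^1,\dots,p^{n+1}$ by the vector $\Delta$ of its squared edge lengths $\Delta_{ij}=\|p^i-p^j\|^2$. For $\mu\in\R^{n+1}$,
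\begin{equation}\label{eq:q}
q_\Delta(\mu):=\sum_{i<j}\mu_i\mu_j\Delta_{ij}=\Bigl(\sum_i\mu_i\Bigr)\sum_i\mu_i\|p^i\|^2-\Bigl\|\sum_i\mu_ip^i\Bigr\|^2 .
\end{equation}
By Schoenberg's criterion \cite{Sch}, a vector $\Delta$ belongs to an $n$-simplex if and only if $q_\Delta(\mu)<0$ for all $\mu\ne0$ with sum $0$. So these vectors form a convex cone. In $\E^n$, touching systems have $a^i=p^i$. Hence \eqref{eq:q} shows that $R^2$ is the maximum of $q_\Delta$ over all probability vectors.

Concavity properties of the volume in these coordinates were observed by Rivin \cite{Riv}. We need one for the inradius.

\begin{lemma}\label{lem:convex}
The function $\psi(\Delta):=1/r$ is convex on this cone.
\end{lemma}

\begin{proof}
Let $\eta_j$ be the distance of $p^j$ from the affine hull of the other vertices. By \eqref{eq:q}, $\eta_j^2$ is the minimum of $-q_\Delta(\mu)$ over all $\mu$ with $\mu_j=1$ and sum $0$. So $\eta_j^2$ is positive and concave in $\Delta$, and $1/\eta_j$ is convex. By Lemma~\ref{lem:bary}, $\psi=\sum_j1/\eta_j$.
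\end{proof}

For $D>0$ and $\tau\in(0,1]$, let $\Delta^{ij}_\tau$ be the vector whose entries are all $D^2$, except for the entry $\ell^2:=2\tau D^2/(1+\tau)$ at position $ij$.

\begin{lemma}\label{lem:iso}
The vector $\Delta^{ij}_\tau$ belongs to an isosceles $n$-simplex of diameter $D$ with
\[
R^2=\frac{D^2}2\Bigl(1-\frac1{n+\tau}\Bigr),\qquad
\frac Dr=\sqrt{\frac2{n+\tau}}\Bigl((1+\tau)\sqrt{\frac n\tau}+(n-1)\sqrt{n-1+\tau}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $ij=12$. Let $v^3,\dots,v^{n+1}\in\R^{n-2}$ be the vertices of a centered regular simplex with edge length $D$, so that $\|v^j\|^2=\frac{(n-2)D^2}{2(n-1)}$. The required simplex has the vertices $(\pm\ell/2,0,0)$ and $(0,g,v^j)$ in $\R\times\R\times\R^{n-2}$, where
\[
g^2=D^2-\frac{\ell^2}4-\|v^j\|^2=\frac{D^2(n+\tau)}{2(n-1)(1+\tau)}.
\]
Its barycentric coordinates have the gradients $(\pm\frac1\ell,-\frac1{2g},0)$ and $(0,\frac1{(n-1)g},\frac2{D^2}v^j)$. Their squared lengths are
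\[
\frac2{D^2}\cdot\frac{n(1+\tau)^2}{4\tau(n+\tau)}\qquad\text{and}\qquad\frac2{D^2}\cdot\frac{n-1+\tau}{n+\tau},
\]
and Lemma~\ref{lem:bary} gives $r$. For a probability vector $\lambda$ with $\lambda_1+\lambda_2=s$,
\[
q_{\Delta^{12}_\tau}(\lambda)=\frac{D^2}2\Bigl(1-s^2-\sum_{j\ge3}\lambda_j^2\Bigr)+\ell^2\lambda_1\lambda_2\le\frac{D^2}2\Bigl(1-\frac{s^2}{1+\tau}-\frac{(1-s)^2}{n-1}\Bigr).
\]
Equality holds if $\lambda_1=\lambda_2$ and $\lambda_3=\dots=\lambda_{n+1}$. Maximizing over $s$ gives $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Let $R=1$ and take a touching system. By \eqref{eq:q},
\[
1=\sum_{i<j}\lambda_i\lambda_j\|p^i-p^j\|^2\le\frac{D^2}2\Bigl(1-\frac1m\Bigr).
\]
Since $(n-1)D^2<2n$, we get $m=n+1$, and there is $\tau\in(0,1]$ with $\frac{D^2}2(1-\frac1{n+\tau})=1$. The points $p^i=a^i$ span an $n$-simplex $S\subset K$. Let $\Delta$ be its vector of squared edge lengths, and let $\Delta^0$ be the vector with all entries $D^2$.

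Choose a pair $i'j'$ minimizing $\lambda_{i'}\lambda_{j'}$. By Lemma~\ref{lem:iso}, $q_{\Delta^{i'j'}_\tau}(\lambda)\le1=q_\Delta(\lambda)$. Subtracting both sides from $q_{\Delta^0}(\lambda)$ gives
\[
\sum_{i<j}\lambda_i\lambda_j(D^2-\Delta_{ij})\le\lambda_{i'}\lambda_{j'}(D^2-\ell^2).
\]
All summands are non-negative, so $\sum_{i<j}(D^2-\Delta_{ij})\le D^2-\ell^2$. Thus $\Delta$ lies in the convex hull of $\Delta^0$ and the vectors $\Delta^{ij}_\tau$.

The mean of the $\Delta_\tau^{ij}$ belongs to a regular simplex with edge length at most $D$. So Lemma~\ref{lem:convex} gives $\psi(\Delta^0)\le\psi(\Delta_\tau^{12})$, and then
\[
1/r(K)\le\psi(\Delta)\le\psi(\Delta^{12}_\tau).
\]
Into Lemma~\ref{lem:iso} we insert
\[
n+\tau=\frac{D^2}{D^2-2},\qquad\tau=\frac{2n\omega^2}{D^2-2},\qquad1+\tau=\frac{2(n-1)-(n-2)D^2}{D^2-2}.
\]
This yields $D^2\psi(\Delta^{12}_\tau)=2(n-1)+\bigl(2(n-1)-(n-2)D^2\bigr)/\omega$, which proves \eqref{eq:euclid}.

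The simplices of Lemma~\ref{lem:iso} attain equality for every $D^2\in[\frac{2(n+1)}n,\frac{2n}{n-1})$. The regular $(n-1)$-simplex with $R=1$ is subdimensional and has $D^2=\frac{2n}{n-1}$. Completeness now follows from Lemma~\ref{lem:fill}.
\end{proof}

\section{Left-most points without isosceles simplices}\label{sec:noniso}

Let $n\ge3$ and $X:=\{x\in\R^{n+1}:\sum_ix_i=0\}$. For $\theta\in[7/8,1]$ we consider the unit balls
\[
C_\theta:=\Bigl\{x\in X:\ \|x\|_\infty\le1,\ \sum_{i\in J}|x_i|\le4\theta\text{ whenever }|J|=4\Bigr\}.
\]
They satisfy $\theta C_1\subset C_\theta\subset C_1$. The body $C_1$ is a central section of the cube. For $n=3$ it is a cross-polytope, and $C_\theta$ is a truncated one. So the next statement also contains \cite[Theorem 1.2]{BGR}.

\begin{proposition}\label{prop:section}
For the unit ball $C_1$ and every $n\ge3$, the inequalities \eqref{eq:basic} and \eqref{eq:linear} form a complete system.
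\end{proposition}

\begin{proof}
The extreme points of $C_1^\circ$ are coordinate functionals and their negatives. If a touching system contains two opposite ones, then $D=2R$ and \eqref{eq:linear} is trivial. Otherwise it consists of all $n+1$ coordinates, with a common sign and equal weights, because $\sum_ix_i=0$ is the only linear relation on $X$. Then Corollary~\ref{cor:uniform} gives \eqref{eq:linear}.

Now let $D\in[\frac{n+1}n,\frac{n+1}{n-1}]$, $c:=D-1$, and $\gamma:=nc-1\in[0,D]$. Let $\pi\colon[n+1]\to[n+1]$ interchange $2i-1$ and $2i$ for all $2i\le n+1$, and put $\pi(n+1):=2$ if $n$ is even. Let $S_D$ be the convex hull of the points
\[
p^j:=Du^j+\gamma u^{\pi(j)}-c\one\in X .
\]
Their coordinates lie in $[-c,1]$, and they form a touching system with the coordinate functionals and equal weights. So $R(S_D)=1$ and $D(S_D)=\|p^3-p^1\|=D$. For $D=\frac{n+1}{n-1}$ we have $p^1=p^2$, and $S_D$ is subdimensional.

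For smaller $D$, the common value $\delta$ of the $\delta_j$ is less than $1/2$. With $M:=P-(1-\delta)I$, a non-negative matrix with column sums $\delta$, we have
\begin{equation}\label{eq:series}
Q=\sum_{s\ge0}\frac{(-1)^sM^s}{(1-\delta)^{s+1}} .
\end{equation}
Here $Mu^j=\delta u^{\pi(j)}$, and $\pi$ reverses parity. So no cancellation occurs in \eqref{eq:series}, and $y_k=1/(1-2\delta)$ for all $k$.

Each row of $Q$ has the same signs, on its support, as a point of the form $u^i-u^j$ or, for even $n$, as one of $\pm(u^1-u^2+u^{n+1}-\frac12u^3-\frac12u^4)$. These points lie in $C_{7/8}$ and have entries $\pm1$ on that support. Hence \eqref{eq:inr} is an equality, and $r(S_D)=c(1-2\delta)=1-\frac{n-1}{n+1}D$.

As \eqref{eq:basic} and \eqref{eq:linear} imply $D/R\ge(n+1)/n$, Lemma~\ref{lem:fill} finishes the proof.
\end{proof}

The truncation preserves $S_D$ as a minimizer and eliminates all isosceles ones.

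\begin{proof}[Proof of Theorem~\ref{thm:noniso}]
With $c:=D-1$ and $\gamma:=nc-1$, the hypothesis means $0<\gamma<1$. So we can choose $\theta\in[7/8,1)$ with
\[
n(D-\theta)<2\theta^2\qquad\text{and}\qquad D+\gamma<2\theta D .
\]
Let $\M^n$ be $X$ with the unit ball $C_\theta$. We use two observations. First, if $x\in X$ has all coordinates at least $-s$, then $\|x\|_1\le2ns$. Second, if $p^j\in X$ has $p^j_j=1$ and all coordinates at least $-c$, then $p^j+c\one-Du^j$ is non-negative with sum $\gamma$. For two such points we therefore have
\begin{equation}\label{eq:l1}
\|p^i-p^j\|_1\le2D+2\gamma<4\theta D .
\end{equation}
Since also $2nc<4\theta$, the simplex $S_D$ above lies in $C_\theta$ and still has circumradius $1$ and diameter $D$. Its inradius is unchanged too, because the points used to compute it lie in $C_{7/8}\subset C_\theta$.

Let $K$ be any body in $\M^n$ with $R(K)=1$ and $D(K)=D$. With respect to $C_1$ it has a circumradius $\rho\in[\theta,1]$ and diameter at most $D<2\theta\le2\rho$. We argue as in the proof of Proposition~\ref{prop:section}. After a translation and possibly a reflection in $0$, we have $K\subset\rho C_1$, and there are extreme points $p^i$ of $K$ with $p^i_i=\rho$ for all $i\in[n+1]$. Every $x\in K$ then has all coordinates at least $\rho-D$, so
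\[
\|x\|_1\le2n(D-\theta)<4\theta\rho .
\]
Thus $K\subset\rho C_\theta$, which forces $\rho=1$. Hence the $p^i$ and the coordinate functionals form a touching system in $\M^n$ with equal weights. Corollary~\ref{cor:uniform} and the example $S_D$ give $r_D=1-\frac{n-1}{n+1}D>0$.

Now assume that $K$ is a simplex with $r(K)=r_D$. Its vertices are the $p^i$, we have $0<\delta<1/2$, and all estimates in the proof of Corollary~\ref{cor:uniform} are equalities. Consider the digraph on $[n+1]$ with an arc $j\to i$ whenever $i\ne j$ and $P_{ij}>0$. Every vertex has an outgoing arc, as $\delta>0$.

Since $y_k=1/(1-2\delta)$ for all $k$, no cancellation occurs in \eqref{eq:series}. So the digraph has no directed cycle of odd length, and $Q_{jk}\ne0$ whenever $j$ can be reached from $k$. Equality in \eqref{eq:inr} requires, for each row of $Q$, a point of $C_\theta$ with entries $\pm1$ on its support. As $\theta<1$, each row has at most three non-zero entries.

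Hence every vertex can be reached from at most three vertices, itself included. In particular, all directed cycles have length $2$. Every vertex reaches a cycle, so there are at least $(n+1)/3$ of them.

If $\{i,j\}$ is such a cycle, then $p^j_i>-c$ and $p^i_j>-c$. So the $i$-th and $j$-th coordinates of $p^i-p^j$ are smaller than $D$ in absolute value. The others are at most $\gamma<D$ in absolute value. Together with \eqref{eq:l1}, this shows that the edge $[p^i,p^j]$ is shorter than $D$.
\end{proof}

\end{document}
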